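# Quantum dialogue without information leakage at the optimal transmission cost

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study how many transmissions, qubits and classical bits together, a quantum dialogue (QD) needs in order to exchange $n$ bits with error $\varepsilon=2^{-s}$ against arbitrary attacks. When both messages are known in advance, $n+O(s+\log n)$ transmissions suffice. When each bit must be delivered before the next is spoken, $n+(1+o(1))\sqrt{ns}$ suffice for $\log n\ll s\ll n$. The second protocol protects two bits per round with each Bell pair and gradually spends its key on checks carried by the message qubits. Its overhead is optimal, including the constant, among protocols that use the authenticated channel during the conversation only to stop it. With unrestricted use of that channel, an overhead of order $\sqrt n$ is still necessary.

**Keywords:** Quantum dialogue (QD); information leakage; key recycling; information-theoretical efficiency.

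## 0 Introduction

Quantum dialogue lets two participants exchange secret messages over a quantum link. It was introduced in 2004 by Nguyen [1] and by Zhang and Man [2]. In 2008, Tan and Cai [3] and Gao et al. [4] showed that the announcements in early protocols reveal correlations between the two messages. Leakage resistant protocols followed, and they are usually ranked by Cabello's efficiency [5]. Ye [6] reported nearly 100%, and Huang and Ye [7] reported 100% with Bell states. These figures count a particle once however often it travels. When every transmission is counted, both become 66.7%, even before the security checks are included. Neither protocol has a proof against general attacks.

A separate line of work recycles keys. The idea is due to Bennett, Brassard and Breidbart [8], and Zhang, Li and Guo [9] and Leung [10] used Bell pairs as the reusable key. Rigorous schemes for blocks of data appear in Refs. [11-13]. In particular, a rate tending to one is already known for one-way blocks with a pre-shared key [13]. Recycled entanglement has also been used to protect interactive communication against noise [14]. To our knowledge, none of these works determines how much key and how much checking a long secret conversation requires.

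In this paper we answer that question, starting with no shared key. We first remove the loss of efficiency in Refs. [6,7] by combining known tools. Our main result concerns real-time dialogue, in which every bit may be a reply to the previous one. We give a protocol with overhead $(1+o(1))\sqrt{ns}$ and a matching lower bound.

Section 1 fixes the model. Sections 2 and 3 give the two protocols, section 4 proves the lower bounds, section 5 compares with earlier protocols, and section 6 concludes.

## 1 Model and efficiency measure

Alice and Bob have a noiseless qubit line, which Eve controls completely, and an authenticated public channel. They follow a fixed synchronous schedule and replace any missing qubit by $|0\rangle$. Either can halt both by a public stop flag. Let $N$ be the number of qubit transmissions plus public bits in a complete run. For $n$ secret bits in total, the efficiency is $\eta=n/N$.

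In *batch mode*, both messages are supplied at the start. In *real-time mode* there are $n$ turns, with an arbitrary public order of speakers. In turn $t$ the speaker is given a bit $m_t$, and the listener must output it before $m_{t+1}$ is supplied. A set-up phase and a closing phase are allowed and are counted in $N$.

Security is defined by simulation. An environment chooses the message bits adaptively, sees all outputs and controls Eve. In the ideal experiment, Eve interacts with a simulator that is given no message bits. The simulator chooses flips $e_t$, the listener receives $m_t\oplus e_t$, and the simulator may stop the run. The run is finally accepted only if all $e_t=0$.

A protocol is **$\varepsilon$-secure** if:

1. Without an attack, for all messages, every output is correct and the run is accepted with probability at least $1-\varepsilon$.
2. There is a simulator such that, for every environment, its real and ideal final states have squared fidelity at least $1-\varepsilon$.

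This covers stopped runs as well as accepted ones. Write $s=\log(1/\varepsilon)$, with logarithms to base 2.

Fix an attack, and let $\sigma_m$ be Eve's state when the messages are $m$. Her ideal state $\sigma$ does not depend on $m$. Monotonicity of fidelity gives, for every projector $\Theta$,

$$\sqrt{\operatorname{Tr}\Theta\sigma_m}\le\sqrt{\operatorname{Tr}\Theta\sigma}+\sqrt\varepsilon. \tag{1}$$

Eq. (1) also holds if $\varepsilon$ bounds the trace distance instead of the infidelity.

## 2 Batch QD protocol using dense coding

### 2.1 Protocol description

This protocol is two-step direct communication [15] run in both directions, with two standard tests in place of sampling. Put

$$d=\lceil\log(288n^3/\varepsilon)\rceil,\qquad |\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2 .$$

The first test is the purity test of Barnum et al. [16]. It acts on $rd$ pairs and outputs $(r-1)d$ pairs. It uses a public random choice among $2^d+1$ codes, a $d$-bit syndrome and one flag, so $2d+2$ public bits in all. Perfect pairs always pass and remain perfect. For any input, the probability of passing with an output orthogonal to $|\Phi\rangle^{\otimes(r-1)d}$ is at most $2r/(2^d+1)$.

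The second test uses a polynomial hash with a one-time pad [17]. Pad two strings $v,e$ with zeros to $n$ bits each, and cut $(v,e)$ into elements $c_i\in GF(2^d)$. Define $H_k(v,e)=\sum_{i\ge1}c_ik^i$. This map is $GF(2)$-linear. Counting roots gives

$$\Pr_k[H_k(v,e)=z]\le 2n2^{-d}\quad\text{for all }(v,e)\ne0\text{ and all }z. \tag{2}$$

Let the messages have lengths $n_A+n_B=n$, and put $p=\lceil n_A/2\rceil+\lceil n_B/2\rceil$.

**Step 1: Preparation.** Alice sends halves of $(\lceil p/d\rceil+3)d$ pairs. After receiving them, Bob announces a random code and his syndrome, and Alice completes the purity test. They measure $2d$ output pairs in the $Z$-basis to obtain a hash key $k$ and a pad $k'$.

**Step 2: Encoding.** Each participant encodes two bits $(i,j)$ per pair by applying $X^iZ^j$ and sending that half. The other performs a Bell measurement.

**Step 3: Closing check.** Let $m^A$ and $m^B$ be their records of all $n$ bits. Alice announces $H_k(0,m^A)\oplus k'$. Bob announces whether it equals $H_k(0,m^B)\oplus k'$, and they accept if it does.

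### 2.2 Security analysis

We compare each protocol with a *refereed run*. At certain check points a fictitious referee halts the run if the participants' test passes but a projective test of his own fails.

**Lemma 1.** Suppose there are $c$ check points, and at each the referee intervenes with probability at most $p_0$. Then the real and refereed final states have squared fidelity at least $1-4c^2p_0$.

*Proof.* Purify the experiment and switch on the check points in chronological order. Each switch affects a component of norm at most $\sqrt{p_0}$, so it moves the final vector by at most $2\sqrt{p_0}$. Unit vectors at distance $D$ have squared overlap at least $1-D^2$. ∎

**Theorem 1.** The batch protocol is $\varepsilon$-secure.

*Proof.* Without an attack there are no errors. Let the referee require perfect pairs after Step 1, and $e=m^A\oplus m^B=0$ after Step 3. In the refereed run, $k$ and $k'$ are uniform and independent of the environment.

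Expand Eve's action in Step 2 in Pauli operators on the travelling qubits. The pattern $X^xZ^z$ shifts the Bell outcomes by $(x,z)$. Different patterns therefore leave orthogonal records, and the messages contribute only a sign to each branch. The announced tag is uniform, and the final flag depends only on $H_k(0,e)$.

Hence a simulator reproduces the refereed run exactly by running it with all message bits equal to zero and using its outputs as flips. Since $e$ is independent of $k$, Eq. (2) and the purity test give $p_0\le8n2^{-d}$. Apply Lemma 1 with $c=2$. ∎

### 2.3 Calculation of information-theoretical efficiency

Step 1 uses at most $p+4d-1$ qubits and $2d+2$ bits. Step 2 uses $p$ qubits, and Step 3 uses $d+1$ bits. As $2p\le n+2$,

$$N\le n+7d+4. \tag{3}$$

## 3 Real-time QD protocol using a shrinking Bell-state key

### 3.1 Protocol description

Dense coding would spend two transmissions on a one-bit turn, so we reuse the pairs instead. For $P\in\{Z,X\}$ define

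$$C_P=\tfrac12(I+P)\otimes I+\tfrac12(I-P)\otimes X,$$

acting on one half of a pair and a carrier qubit. A Bell state $|\beta\rangle$ has labels $v_Z,v_X\in\{0,1\}$, defined by $P\otimes P|\beta\rangle=(-1)^{v_P}|\beta\rangle$.

In a *$P$-turn*, the speaker prepares the carrier in $|m_t\rangle$, applies $C_P$ and sends it. The listener applies $C_P$ and measures the carrier in the $Z$-basis. Suppose $X^xZ^z$ acts on the carrier in transit. Since $(I\otimes Z)C_P=C_P(P\otimes Z)$, the state before the measurement is

$$(-1)^{zm_t}\,P_{\rm speaker}^{\,z}|\beta\rangle\otimes|m_t\oplus x\oplus v_P\rangle. \tag{4}$$

The $Z$-turn is the encryption of Refs. [6,9]. We use each pair for a $Z$-turn and then an $X$-turn, so that it protects two bits between checks.

Our check is Leung's parity test [10] with two changes. The parities come from a secret hash that is reused, and each test pair is sent as the carrier of a message bit. A check therefore needs no extra qubit transmission. Put $\nu=\lceil\sqrt{n/d}\rceil$.

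**Step 1: Preparation.** As in section 2, Alice sends halves of $(\nu+3)d$ pairs, and they run the purity test. They obtain $k$, $k'$ and a store of $\nu d$ pairs.

Steps 2–5 form one block and are repeated for $j=1,\dots,\nu$.

**Step 2: Ordinary turns.** They set aside $d$ stored pairs as test pairs. Each of the other $(\nu-j)d$ pairs, called work pairs, is used for one $Z$-turn followed by one $X$-turn.

**Step 3: Loading the test pairs.** Let $v$ denote the list of Bell labels of the work pairs. The $i$th bit of $H_k(v,0)$ is the parity of a subset of these labels. Let $V_i$ be the product, in a fixed order, of the corresponding operators $Z$ and $X$.

Each participant applies $V_i$ to their work qubits, controlled by their half of test pair $i$. Each then applies $Z$ to that half if the $i$th bit of $H_k(0,\text{own record so far})$ is 1.

**Step 4: Test turns.** Each test pair serves one turn. The speaker applies $X^{m_t}$ to their half and sends it. The listener performs a Bell measurement, outputs $v_Z$, and keeps $v_X$ as a test bit.

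**Step 5: Security check.** Each participant announces a stop flag if any of their test bits is 1, and a continue flag otherwise. The work pairs become the new store.

**Step 6: Closing check.** After turn $n$, even in the middle of a block, they perform Step 3 of section 2.

Block $j$ has $(2(\nu-j)+1)d$ turns. The blocks therefore provide $\nu^2d\ge n$ turns. The decreasing block lengths follow the familiar schedule of the two-egg puzzle.

As an example, let Alice send 1 in a $Z$-turn and Bob reply 0 in the $X$-turn of the same pair. Without an attack, Eq. (4) gives outputs 1 and 0 and returns the pair to $|\Phi\rangle$. If Eve measures the first carrier in the $Z$-basis, she sees a uniform bit and induces $z=1$ with probability $1/2$. In that case $v_X$ becomes 1 and Bob's reply is flipped. Step 5 detects this except with the probability in Eq. (2).

### 3.2 Security analysis

**Theorem 2.** The real-time protocol is $\varepsilon$-secure.

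*Proof.* Let $e$ denote the flips so far, which is the sum of the two records. The referee requires perfect pairs after Step 1 and $e=0$ after Step 6. After each Step 5 he requires $(v,e)=0$, where $e$ covers the turns before that block's test turns. Every block of the refereed run thus starts with perfect pairs.

Expand each of Eve's operations as $\sum_{x,z}X^xZ^z\otimes K_{xz}$, as in Refs. [10,18], and follow one pattern through a block.

Suppose the two turns of a work pair suffer $(x,z)$ and $(x',z')$. By Eq. (4), their flips are $x$ and $x'\oplus z$, and the pair ends with $v_X=z$ and $v_Z=z'$. The flips and final labels determine the pattern.

In Step 3, the component $|11\rangle$ of test pair $i$ acquires the eigenvalue of $V_i\otimes V_i$, and the work pairs are unchanged. Including the local $Z$ gates, the test pair becomes $(Z^{h_i}\otimes I)|\Phi\rangle$, where $h=H_k(v,e)$. An error $X^xZ^z$ in its test turn gives

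$$(-1)^{zm_t}(X^{m_t\oplus x}Z^{h_i\oplus z}\otimes I)|\Phi\rangle .$$

The flip is $x$ and the test bit is $h_i\oplus z$, so the pattern is again determined.

Consequently, for fixed messages and $k$, distinct patterns leave orthogonal states with the participants. This remains true across blocks, because a block is continued only if all its $z$ bits vanish. It also holds for an incomplete last block.

In each branch, the flips, flags and referee decisions depend only on the pattern and $k$. The messages enter the participants' part of the amplitude only through the sign $(-1)^{\sum_tz_tm_t}$, which disappears when the participants are traced out. The closing tag is uniform. Running the refereed protocol on zero messages and using its outputs as flips is therefore an exact simulator.

It remains to bound the referee's interventions. Earlier blocks are continued exactly when $(v,e)=0$ and their test turns have $z=0$, and this condition does not involve $k$. Thus the weight of each value of $(v,e)$ and of the current test-turn string $z$ is independent of $k$. An intervention requires $(v,e)\neq0$ and $H_k(v,e)=z$. By Eq. (2), its probability is at most $2n2^{-d}$. The same bound holds in Step 6, and the bound in Step 1 is $8n2^{-d}$.

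Lemma 1 with $c\le\nu+2\le3n$ gives infidelity at most $288n^32^{-d}\le\varepsilon$. The zero pattern shows that an unattacked run has no errors. ∎

### 3.3 Calculation of information-theoretical efficiency

Preparation uses $(\nu+3)d$ qubits and $2d+2$ bits. The turns use exactly $n$ qubits, the checks at most $2\nu$ flags, and the closing check $d+1$ bits. Hence

$$N\le n+\sqrt{nd}+7d+2\sqrt{n/d}+5. \tag{5}$$

Each participant stores only $\sqrt{nd}+O(d)$ qubits.

## 4 Optimality of the protocols

### 4.1 Statement of the bounds

Call a use of the authenticated channel an *announcement* if it occurs after set-up, before the last output, and is not a stop/continue flag. Classical data sent over the insecure line, with or without authentication tags, are not announcements. Let $\ell$ be the number of turns containing an announcement. The protocol of section 3 has $\ell=0$. In this section, stop/continue flags are free.

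Put $\Delta=N-n$ and $s'=s-6\log n-\log(s+2)-35$.

**Theorem 3.** Consider any $\varepsilon$-secure protocol with $\varepsilon<1/2$.

(a) In either mode, $N\ge n$.

(b) In real-time mode, if $s'\ge1$, then
$$n\le\frac{(\Delta+6s)^2}{s'}+2\ell(\Delta+6s). \tag{6}$$
In particular, $\ell=0$ implies $\Delta\ge\sqrt{ns'}-6s$.

(c) In real-time mode, if $s'\ge1$, then $\Delta\ge\sqrt{n/3}-6s$ for every $\ell$.

Part (a) is known in essence [19,20]. Combining Eqs. (5) and (6) gives the main result.

**Corollary.** Let $\log n=o(s)$ and $s=o(n)$. Among $\varepsilon$-secure real-time protocols with $\ell=o(\sqrt{n/s})$, the least cost is

$$N=n+(1+o(1))\sqrt{n\log(1/\varepsilon)}.$$

The idea of the lower bound is that participants holding $K$ ebits must spend about $s$ of them in any window of about $2K$ turns. Otherwise Eve can cut the line for that window and learn something about the messages.

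### 4.2 Matrix description of a protocol

Take all local operations to be isometries on finite-dimensional spaces. Inputs, outputs and both copies of each public bit are kept in registers that are not changed afterwards. In an unattacked run, a public bit can then be treated as a qubit transmission.

Identify a bipartite vector $\xi$ with a matrix, so that $(A\otimes B)\xi=A\xi B^T$. We use Schatten norms. For real $r>0$, let $\varphi^{[r]}$ be the truncation of $\varphi$ to its $\lfloor r\rfloor$ largest singular values. If $\|\varphi\|_2\le1$, then $\|\varphi-\varphi^{[r]}\|_\infty\le r^{-1/2}$. Hence

$$|\langle\xi,\varphi\rangle|\le\tfrac12\big(\|\xi\|_2^2+\|\varphi^{[r]}\|_2^2\big)+\|\xi\|_1r^{-1/2}. \tag{7}$$

We also use $\|\xi\|_1\le\sqrt{\operatorname{rank}\xi}\,\|\xi\|_2$.

For $u\in\{0,1\}^t$, let $\varphi_u$ be the unattacked state after turn $t$, projected onto correct outputs and no stop. Then $1-\varepsilon\le\|\varphi_u\|_2^2\le1$. With $u$ uniform, define

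$$\mu_t(r)=\mathbb E_u\|\varphi_u^{[r]}\|_2^2 .$$

Consider the next $L$ turns, containing $q$ transmissions. Write their messages as $m=(x,y)$, where Alice speaks the $L_A$ bits $x$ and Bob the $L_B$ bits $y$. Let $T_m$ be the contraction with $T_m\varphi_u=\varphi_{um}$. Since $(I-T_m^\dagger T_m)^2\le I-T_m^\dagger T_m$, every $\xi$ with $\|\xi\|_2\le1$ satisfies

$$|\langle T_m\xi,\varphi_{um}\rangle-\langle\xi,\varphi_u\rangle|\le\sqrt\varepsilon. \tag{8}$$

Following Yao [21], insert a basis on every transmission, and let $W=\mathbb C^{2^q}$. For a string $i$ of transmitted values, let $A_{xy,i}$ be Alice's operator with input $x$, output $y$ and no stop. If she receives $q_B$ of the transmissions, put

$$\alpha_m=2^{-q_B/2}\sum_iA_{xy,i}\otimes\langle i|.$$

Define $\beta_m$ likewise for Bob, with input $y$ and output $x$. For each fixed choice of received values, the operations are trace non-increasing. Therefore

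$$\sum_y\operatorname{Tr}_W\alpha_m^\dagger\alpha_m\le I,\qquad \sum_x\operatorname{Tr}_W\beta_m^\dagger\beta_m\le I.$$

For $m'=(x',y')$, the unattacked branch with inputs $(x,y')$ and outputs $(y,x')$ is $2^{q/2}\alpha_m(\xi\otimes I_W)\beta_{m'}^T$.

Given projectors $P_m,Q_m$ on the two final laboratories, define

$$a=2^{-L_A/2}\sum_m|m\rangle\otimes P_m\alpha_m,\qquad b=2^{-L_B/2}\sum_m|m\rangle\otimes Q_m\beta_m,$$

$$M(\xi)=2^{q/2}a(\xi\otimes I_W)b^T.$$

Then $\operatorname{Tr}_Wa^\dagger a\le I$ and $\operatorname{Tr}_Wb^\dagger b\le I$. Summing branch probabilities gives $\|M(\xi)\|_2\le\|\xi\|_2$. The diagonal blocks of $M(\xi)$ are $2^{-L/2}P_m(T_m\xi)Q_m^T$, so

$$\mathbb E_m\|P_m(T_m\xi)Q_m^T\|_1\le2^{-L/2}\|M(\xi)\|_1. \tag{9}$$

**Lemma 2.** For any operators $a,b$ of this shape, let $F=\operatorname{Tr}_Wa^\dagger a$ and $G=\operatorname{Tr}_Wb^\dagger b$. Then

$$\|a(\xi\otimes I_W)b^T\|_1\le\|(\sqrt F\otimes\sqrt G)\xi\|_1 .$$

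*Proof.* Write the components of $a,b$ along $W$ as $a_i=U_i\sqrt F$ and $b_i=V_i\sqrt G$, with $\sum U_i^\dagger U_i\le I$ and $\sum V_i^\dagger V_i\le I$. By Cauchy–Schwarz, the map $Y\mapsto\sum_iU_iYV_i^T$ does not increase the trace norm of a rank-one matrix. The singular value decomposition extends this to all $Y$. ∎

Taking $P_m=Q_m=I$ gives

$$\mathbb E_m\|T_m\xi\|_1\le2^{(q-L)/2}\|\xi\|_1. \tag{10}$$

From now on let $\delta=1/(36n)$ and assume $s'\ge1$. This implies $\varepsilon<\delta^6$ and $(s+2)^2\sqrt\varepsilon\le1$.

**Lemma 3.** For any $L$ consecutive turns, $\mu_{t+L}(r2^{q-L}/\delta^2)\ge\mu_t(r)-4\delta$.

*Proof.* Take $\xi=\varphi_u^{[r]}$. By Eq. (8), $|\langle T_m\xi,\varphi_{um}\rangle|\ge\|\xi\|_2^2-\delta$. Bound the left side by Eq. (7) at rank $r2^{q-L}/\delta^2$, and average over $m$. By Eq. (10), the last term averages to at most $\delta$. Rearrange and average over $u$. ∎

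### 4.3 The cost of one window

**Lemma 4.** Suppose the next $L$ turns contain no announcement and $L\ge2\log r+10s$. Then

$$\mu_{t+L}(r')\ge\mu_t(r)-14\delta,\qquad r'=8(s+2)\,\varepsilon\, r\,2^{q-L}/\delta^4 .$$

*Proof.* Fix $u$. Write $\varphi=\varphi_u$, $\psi_m=\varphi_{um}$ and $\mu=\|\varphi^{[r]}\|_2^2$. Set

$$\kappa=s+2,\quad\gamma=\frac{\varepsilon}{\delta^2},\quad r_0=\frac{\kappa r}{\gamma^2\delta^2},\quad r_1=\frac{\kappa r2^{q-L}}{\delta^2},\quad\theta=\frac{r_0}{\gamma r2^q},\quad\rho=2^Lr_1^2 .$$

Choose $P_m,Q_m$ of rank at most $r_1$ with $P_m\psi_mQ_m^T=\psi_m^{[r_1]}$, and form $a,b,M$ as above.

*(i) The attack.* Eve is passive before the window. During it, she keeps every qubit sent and gives the receiver half of a fresh Bell pair, keeping the other half. If nobody stops, her register is $E=W\otimes W$.

With $\Omega=\sum_i|i\rangle|i\rangle$, the projected state for uniform inputs is

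$$\Psi=(a\otimes b)(\varphi\otimes\Omega\otimes\Omega),$$

where the second halves of the two vectors $\Omega$ form $E$. For each fixed input there are $2^L$ possible outputs. The corresponding component of $\Psi$, with its input weight removed, thus has an $E$-marginal of rank at most $\rho$. This marginal is dominated by Eve's actual state for that input.

Let $\Pi$ project onto the eigenvalues of $\sigma$ above $\varepsilon/\rho$, so that $\operatorname{rank}\Pi\le\rho/\varepsilon$. For each input, let $\Theta$ project onto the image under $I-\Pi$ of the support of this marginal. Then $\operatorname{Tr}\Theta\sigma\le\varepsilon$. Applying Eq. (1) and averaging over inputs gives

$$\|(I-\Pi)\Psi\|\le2\sqrt\varepsilon. \tag{11}$$

*(ii) Removing large singular values.* Let $S_A,S_B$ be the local supports of $\varphi^{[r_0]}$. The restriction of $a$ to $S_A\otimes W$ has squared 2-norm at most $r_0$. It therefore has at most $r_0/\theta=\gamma r2^q$ singular values above $\sqrt\theta$. Delete these to obtain $a_0$, and define $b_0$ in the same way. Put

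$$F=\operatorname{Tr}_Wa_0^\dagger a_0\le I,\qquad G=\operatorname{Tr}_Wb_0^\dagger b_0\le I.$$

For $\zeta\in S_A\otimes S_B$, let $\chi=(a_0\otimes b_0)(\zeta\otimes\Omega\otimes\Omega)$. Then $\|\chi\|^2=\langle\zeta,(F\otimes G)\zeta\rangle$. The $E$-marginal of $\chi$ has operator norm at most $\theta^2\|\zeta\|_2^2$. By Eq. (11),

$$|\langle\chi,\Psi\rangle|\le2\sqrt\varepsilon\,\|\chi\|+\theta\sqrt{\rho/\varepsilon}\,\|\zeta\|_2 .$$

Also $\langle\chi,\Psi\rangle=\langle\zeta,(F'\otimes G')\varphi\rangle$, where $F'=\operatorname{Tr}_Wa_0^\dagger a$ and $G'=\operatorname{Tr}_Wb_0^\dagger b$. These are contractions that agree with $F,G$ on $S_A,S_B$. Separating $\varphi^{[r_0]}$ from the rest of $\varphi$ gives

$$|\langle\zeta,(F\otimes G)\varphi^{[r_0]}\rangle|\le2\sqrt\varepsilon\,\|\chi\|+\theta\sqrt{\rho/\varepsilon}\,\|\zeta\|_2+\|\zeta\|_1r_0^{-1/2}. \tag{12}$$

*(iii) Splitting the state.* Let $J=\lceil\log(1/\gamma)\rceil\le\kappa-1$. For $1\le j\le J$, let $F_j$ be the spectral projector of $F$ on $(2^{-j},2^{1-j}]$, and let $G_j$ be that of $G$ on $(\gamma2^j,\infty)$. The projector $R=\sum_jF_j\otimes G_j$ commutes with $F\otimes G$. On its range $F\otimes G>\gamma$, and on its kernel $F\otimes G\le2\gamma$.

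Choose $\zeta=(F\otimes G)^{-1}R\varphi^{[r]}$. This is a sum of $J$ matrices of rank at most $r$. Hence

$$\|\zeta\|_2\le1/\gamma,\qquad\|\zeta\|_1\le\sqrt{\kappa r}/\gamma,\qquad\|\chi\|^2\le1/\gamma .$$

The three terms on the right of Eq. (12) are then at most

$$2\delta,\qquad\kappa^2\delta^4r2^{-L/2}\varepsilon^{-9/2}\le\delta,\qquad\delta,$$

where we used $r2^{-L/2}\le\varepsilon^5$. Thus $|\langle R\varphi^{[r]},\varphi\rangle|\le4\delta$. The vector $\xi=(I-R)\varphi^{[r]}$ therefore satisfies

$$\operatorname{rank}\xi\le\kappa r,\quad\|\xi\|_2^2\le\mu,\quad\|(\sqrt F\otimes\sqrt G)\xi\|_2^2\le2\gamma,\quad\operatorname{Re}\langle\xi,\varphi\rangle\ge\mu-4\delta. \tag{13}$$

*(iv) Returning to the unattacked run.* The matrix $M_0=2^{q/2}a_0(\xi\otimes I_W)b_0^T$ is obtained from $M(\xi)$ by projecting out at most $\gamma r2^q$ dimensions on each side. So $M(\xi)-M_0$ has rank at most $2\gamma r2^q$ and 2-norm at most 1. Applying Lemma 2 and Eq. (13) to $M_0$, we get

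$$\|M(\xi)\|_1\le\sqrt{2\gamma r2^q}+\sqrt{2\gamma\kappa r2^q}\le2\sqrt{2\gamma\kappa r2^q}.$$

Put $\xi_m=P_m(T_m\xi)Q_m^T$. Then $\|\xi_m\|_2^2\le\mu$, and Eq. (9) gives $\mathbb E_m\|\xi_m\|_1\le\delta\sqrt{r'}$.

Next, $\langle\xi_m,\psi_m\rangle=\langle T_m\xi,\psi_m^{[r_1]}\rangle$. This differs from $\langle T_m\xi,\psi_m\rangle$ by at most $\|T_m\xi\|_1r_1^{-1/2}$, whose average is at most $\delta$ by Eq. (10). Eqs. (8) and (13) now give the first inequality below, and Eq. (7) gives the second:

$$\mu-6\delta\le\mathbb E_m\operatorname{Re}\langle\xi_m,\psi_m\rangle\le\tfrac12\big(\mu+\mathbb E_m\|\psi_m^{[r']}\|_2^2\big)+\delta .$$

Rearranging and averaging over $u$ proves the lemma. ∎

### 4.4 Proof of Theorem 3

*(a)* Eq. (10) does not use the assumption on $s'$. Apply it to the whole protocol and its initial product state. This gives $\sqrt{1-\varepsilon}\le2^{(N-n)/2}$, so $N-n>-1$.

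*(b)* Let $N_t$ count the transmissions up to the end of turn $t$, including set-up. Every turn contains a transmission, since otherwise its output would be correct with probability at most $1/2$. Hence $N_t-t\le\Delta$. The state after set-up has rank at most $2^{N_0}$, so $\mu_0(2^{N_0})\ge1-\varepsilon$.

Put $L_j=\lceil2(\Delta-js')+11s\rceil$ for $0\le j\le j^*=\lfloor\Delta/s'\rfloor$. Select windows from left to right. When $j$ windows have been selected, examine the next $L_j$ turns. If they contain no announcement, take them as the next window. Otherwise skip through the first turn containing one, and try again. At most $\ell L_0$ turns are skipped in total.

Apply Lemma 3 once to all the turns skipped before each window, and then apply Lemma 4 to the window. We claim that, at the end $t$ of the $j$th window,

$$\mu_t\big(2^{N_t-t-js'}\big)\ge1-\varepsilon-18j\delta. \tag{14}$$

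Indeed, given Eq. (14), the rank parameter entering the next window is at most $2^{\Delta-js'}/\delta^2$. Since $4\log(1/\delta)\le s$, the length $L_j$ meets the condition of Lemma 4. Apart from the factors $2^{q-L}$, the two lemmas multiply the rank parameter by $8(s+2)\varepsilon/\delta^6\le2^{-s'}$. This proves Eq. (14) by induction.

Suppose $j^*+1$ windows fit. The rank parameter in Eq. (14) is then below 1, so the left side is zero. The right side is at least $1/2-\varepsilon>0$, because there are at most $n$ windows. This is a contradiction. With $c=j^*+1$, it follows that

$$n\le\sum_{j=0}^{j^*}L_j+\ell L_0\le c(2\Delta+12s)-s'c^2+2\ell(\Delta+6s).$$

Maximizing over $c$ gives Eq. (6).

*(c)* We show that almost all transmissions must be qubits. Let the messages $M=(M_A,M_B)$ be uniform, and let $\tau$ be the public transcript of an unattacked run. Given $M$ and $\tau$, the state of the laboratories $A,B$ is pure. The quantity

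$$\Gamma=H(B|M_B\tau)+I(M_B;A|M_A\tau)=H(B|M_B\tau)+H(A|M_A\tau)-H(A|M\tau)$$

is therefore symmetric in the participants. It starts at zero and is unchanged by local isometries.

A qubit sent by Alice raises the first term of the middle expression by at most 1 and cannot raise the second. A public bit from Alice raises neither. By symmetry the same holds for Bob, so the number $Q$ of qubit transmissions is at least the final $\Gamma$. Fano's inequality gives

$$Q\ge I(M_A;B|M_B\tau)+I(M_B;A|M_A\tau)\ge n-2I(M;\tau)-2-\varepsilon n .$$

By security, $(M,\tau)$ is within trace distance $\sqrt\varepsilon$ of a product distribution with uniform $M$. Continuity of conditional entropy [22] gives $I(M;\tau)\le\sqrt\varepsilon\,n+2$. Thus $Q\ge n-7$, and so $\ell\le N-Q\le\Delta+7$. Eq. (6) now yields $n\le3(\Delta+6s)^2$. ∎

## 5 Comparisons with previous information leakage resistant QD protocols

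Table 1 counts every transmission. The entries for earlier protocols omit their security checks, while ours include set-up and all checks.

**Table 1. Comparison of QD protocols**

| Protocol | Qubits + public bits | Secret bits | Efficiency | Proof against general attacks |
|---|---|---|---|---|
| Ref. [6] | 2 + 1 | 2 | 66.7% | No |
| Ref. [7], Bell state | 4 + 2 | 4 | 66.7% | No |
| Ref. [7], W state | 3 + 2 | 4 | 80% | No |
| Ref. [7], GHZ state | 4 + 2 | 4 | 66.7% | No |
| Section 2, batch | Eq. (3) | $n$ | $1-O(d/n)$ | Yes |
| Section 3, real-time | Eq. (5) | $n$ | $1-(1+o(1))\sqrt{d/n}$ | Yes |

The W-state entry is not free of leakage. There, Bob's two bits select a Bell state by a public rule, and Alice's two bits select a Pauli operator. Her announcement is compatible with only four of the sixteen message pairs, so it reveals two bits.

For $n=10^6$ and $\varepsilon=2^{-64}$ we have $d=132$. Eq. (3) then gives $\eta>99.9\%$, and Eq. (5) gives $\eta>98.7\%$.

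Repeating a block recycling scheme with a $B$-bit pad and $d$ extra transmissions per check has overhead $B+nd/B\ge2\sqrt{nd}$. Using each pair twice and spending the store on checks each save a factor $\sqrt2$. Theorem 3(b) shows that no further constant factor can be saved within its scope.

## 6 Conclusion

We have given two QD protocols whose efficiency, with every transmission counted, tends to 100%, and which are secure against arbitrary attacks. Batch dialogue is optimal up to an additive $O(\log(n/\varepsilon))$. Real-time dialogue with one-bit turns costs $n+(1+o(1))\sqrt{n\log(1/\varepsilon)}$ transmissions under the conditions of the Corollary.

Three limitations remain. With arbitrarily frequent authenticated announcements, our upper and lower bounds on the overhead differ by a factor of order $\sqrt{\log(1/\varepsilon)}$. If $\varepsilon$ measures trace distance, Theorem 3 is unchanged, but our protocol must be run with infidelity $\varepsilon^2$, leaving a factor $\sqrt2$. Finally, as in Ref. [7], the line is assumed noiseless when Eve is absent.
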